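\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Tone}{T^{\mathrm{one}}}
\newcommand{\pgfprec}{\preceq_{\mathrm{pgf}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\begin{document}

\title{A strict comparison theorem for the frog model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Frog model, limit shape, time constant, strict inequality, probability generating function order, greedy lattice animals}

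\begin{abstract}
Johnson and Junge showed that the frog model is monotone in its initial distribution for the probability generating function order. We prove that on $\ZZ^d$, $d\geq2$, this comparison is strict. Any increase of the distribution in this order raises the speed of the model in every direction in which the speed is not already maximal. No moment assumption is made.

We also give an integral test deciding exactly when the speed is maximal in all directions. Together, these results determine all ordered pairs of distributions whose limit shapes differ, which answers a question of Johnson and Junge for $d\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq2$ and a probability measure $\pi\neq\delta_0$ on the nonnegative integers. Put $\eta(v)$ frogs at each $v\in\ZZ^d$, with the counts i.i.d.-$\pi$, and condition on the origin being occupied. Initially only the frogs at the origin are awake. Frogs that are awake perform independent simple random walks in discrete time, and they wake every frog at the sites they visit. Let $T(0,y)$ be the time of the first visit to $y$, and let $|\cdot|$ be the $\ell^1$-norm. By the shape theorem of Alves, Machado, Popov, and Ravishankar \cite{AMPR}, there is a norm $\mu_\pi$, the \emph{time constant}, with
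\begin{equation}\label{eq:shape}
T(0,y)=\mu_\pi(y)+o(|y|)\quad\text{a.s.\ as }|y|\to\infty.
\end{equation}
It satisfies $|x|\leq\mu_\pi(x)\leq\mu_\pi(e_1)|x|$. Its unit ball $\A_\pi$ is the \emph{limit shape}, and it lies in the diamond $\D=\{x\colon|x|\leq1\}$.

Write $\pi\pgfprec\pi'$ if $\sum_k\pi(k)u^k\geq\sum_k\pi'(k)u^k$ for all $u\in(0,1)$. This \emph{pgf order} is implied by the increasing concave order, and hence by the usual stochastic order. The comparison theorem of Johnson and Junge \cite[Theorem~3]{JJ} says that a large class of frog model statistics is monotone for it. They deduced that
\begin{equation}\label{eq:JJ}
\pi\pgfprec\pi'\quad\Longrightarrow\quad\mu_{\pi'}\leq\mu_\pi
\end{equation}
\cite[Corollary~9]{JJ}. Motivated by the theorem of van den Berg and Kesten \cite{BK} in first passage percolation, they asked when a strict increase in the increasing concave order strictly enlarges the shape \cite[Open Question~12]{JJ}, and they suggested that finite means might suffice. Some condition is needed, since $\A_\pi=\D$ if $\pi[n,\infty)\geq(\log n)^{-b}$ for some $b<d$ and all large $n$ \cite[Theorem~1.2]{AMPR}.

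Since then, Kubota \cite{K20} has studied the continuity of $\mu_\pi$ in $\pi$, and Can, Kubota, and Nakajima \cite{CKN} have proven strict monotonicity, with two-sided Lipschitz bounds, within the Bernoulli family. This is the only earlier strict comparison of time constants that we know of; see also the account in \cite{FK}. Other developments around the comparison theorem concern recurrence \cite{JR}, branching random walk \cite{Hut}, and survival of frogs with finite lifespans \cite{MK}.

\subsection*{Statement of main theorem}
Our main result is that equality in \eqref{eq:JJ} occurs only when the speed limit forces it.

\begin{thm}\label{thm:strict}
Suppose that $\pi\pgfprec\pi'$ and $\pi\neq\pi'$. Then for every $x\in\RR^d$,
\[
\text{either}\qquad\mu_{\pi'}(x)<\mu_\pi(x)\qquad\text{or}\qquad\mu_{\pi'}(x)=\mu_\pi(x)=|x|.
\]
\end{thm}

The second theorem identifies the laws that attain the speed limit in all directions. Set
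\[
J(\pi)=\int_0^\infty t^{\frac{d-1}{d+1}}\,\pi(e^t,\infty)^{\frac2{d+1}}\,dt.
\]

\begin{thm}\label{thm:diamond}
If $J(\pi)=\infty$, then $\A_\pi=\D$. If $J(\pi)<\infty$, then $\mu_\pi(e_1)>1$.
\end{thm}

This is the integral that Baslingker, Spivak, and Vir\'ag \cite{BSV1,BSV2} found for greedy lattice animals and last passage percolation, applied here to $\log^+\eta$. It is finite if $\E(\log^+\eta)^{d+\eps}<\infty$ for some $\eps>0$, and so whenever $\pi$ has finite mean. If $\pi[n,\infty)$ is of order $(\log n)^{-d}(\log\log n)^{-b}$, it is finite exactly when $b>(d+1)/2$.

The proof of Theorem~\ref{thm:strict} starts by adding a remainder term to the comparison theorem, which can be done in the full generality of \cite{JJ}. There, the vertex set is any countable set, all counts and paths are independent, and the paths from a given vertex are identically distributed. Let $\Delta_Pf$ be the change in a statistic $f$ when a frog with path $P$ is added. A bounded $f$ is a \emph{continuous pgf statistic} if it respects increasing limits of the counts and $(-1)^n\Delta_{P^1}\cdots\Delta_{P^n}f\leq0$ for all $n\geq1$ and all paths with a common starting vertex.

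\begin{prop}\label{prop:remainder}
For each vertex $v$, let $g_v\geq g'_v$ be probability generating functions on $[0,1]$. Under $\P_s$, let the count at $v$ have generating function $(1-s)g_v+sg_v'$. Let $f$ be a bounded continuous pgf statistic, and let $F_{v,s}(k)$ be its $\P_s$-mean when the count at $v$ is set to $k$. There are finite measures $\sigma_{v,s}$ on $[0,1)$ with $F_{v,s}(\infty)-F_{v,s}(k)=\int u^k\,\sigma_{v,s}(du)$, and
\[
\E_1f-\E_0f\geq\int_0^1\sum_v\int(g_v-g'_v)\,d\sigma_{v,s}\,ds.
\]
\end{prop}

Replacing the right side by zero gives back \cite[Theorem~3(b)]{JJ}. The proposition is a short consequence of that theorem and its proof. The real task is to show that the remainder for passage times grows linearly with distance. As in \cite{AG,BK,CKN}, we count pivotal sites, but there are three obstacles.

First, the shape can have flat edges along $\partial\D$ \cite[Theorem~1.2]{AMP}. A geodesic might then consist of very long pieces traveled at full speed, and no local change would shorten such a piece. Marchand \cite{Mar} overcame this problem for first passage percolation in the plane. Our approach, which works for all $d\geq2$, is to cut the environment along a hyperplane and insert a slab. This delays the model by more, on average, than the time a straight run needs to cross the slab. The use of translation invariance is akin to Durrett's argument for the edge speed of oriented percolation \cite{Dur}. Second, the insertion makes long jumps from crowded sites miss their targets. We repair these with a comparison in which the paths change instead of the counts. Third, the two generating functions may touch inside $(0,1)$. They cannot touch in a small interval $(0,\delta]$, so we build sites at which one more frog is almost certain to help.

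\subsection*{Applications}
Combining the two theorems answers the question of Johnson and Junge.

\begin{cor}\label{cor:shape}
Suppose that $\pi\neq\pi'$ and that $\pi$ is below $\pi'$ in the pgf order or the increasing concave order. Then $\A_\pi\subsetneq\A_{\pi'}$ if and only if $J(\pi)<\infty$.
\end{cor}

The number of sites visited by time $t$ is one of the statistics compared in \cite{JJ}. For it, the comparison improves by a constant factor.

\begin{cor}\label{cor:volume}
In the setting of Corollary~\ref{cor:shape}, suppose that $J(\pi)<\infty$. Let $V_t$ and $V_t'$ count the sites visited by time $t$ in the two models. Under any coupling, $V'_t/V_t$ converges a.s.\ to a constant greater than $1$.
\end{cor}

We can also separate the most familiar initial conditions.

\begin{cor}\label{cor:det}
If $\pi\neq\delta_k$ has mean at most the integer $k$, then $\mu_{\delta_k}(e_1)<\mu_\pi(e_1)$. Also, $\mu_{\mathrm{Poi}(a)}(e_1)$ is strictly decreasing in $a>0$.
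\end{cor}

\subsection*{Questions}
Our argument gives no rate, so it does not recover the Lipschitz bounds of \cite{CKN}.

\begin{question}
In Theorem~\ref{thm:strict}, is there $c>0$ with $\mu_\pi(x)-\mu_{\pi'}(x)\geq c(\mu_\pi(x)-|x|)$ for all $x$?
\end{question}

We also do not treat continuous time, where there is no speed limit.

\begin{question}
For continuous-time walks, is the comparison strict whenever the time constant exists and is positive?
\end{question}

\section{Background material on passage times}

Let $\tau(v,y)\in[0,\infty]$ be the least number of steps after which some frog born at $v$ stands at $y$. A \emph{chain} is a finite sequence of distinct sites. Its consecutive pairs are its \emph{jumps}, and its \emph{duration} is the sum of $\tau$ over its jumps. The passage time $T(v,y)$ is the least duration of a chain from $v$ to $y$, and $T(v,H)=\min_{y\in H}T(v,y)$. A minimizing chain is a \emph{geodesic}; we break ties by a fixed rule. The triangle inequality holds for $T$, and a chain uses at most one frog from each site. Let $\Tone\geq T$ be the passage time using only the first frog at each occupied site.

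The letters $c,C,\alpha$ denote positive constants that may change from line to line. They never depend on the variables $\eps,t,W,h,j,n$ unless a subscript says so. Besides \eqref{eq:shape}, we use the following estimate from \cite[Proposition~2.4]{K19}, applied to the first frogs: there is $C_0\geq2$ with
\begin{equation}\label{eq:tail}
\P[\Tone(0,y)\geq t\mid\eta(0)\geq1]\leq Ce^{-ct^\alpha}\qquad\text{for }t\geq C_0|y|.
\end{equation}

The next two lemmas are routine; compare \cite{K20}.

\begin{lemma}\label{lem:star}
Let $\mathcal O$ be a set of occupied sites that contains each site independently with probability $p>0$. Let $y^*$ be the first point of $\mathcal O$ among $y,y+e_1,y+2e_1,\ldots$. For every $\eps>0$ and all sites $y,w$,
\[
\E|T(y^*,w)-\mu_\pi(w-y)|+\E|T(y^*,w^*)-\mu_\pi(w-y)|\leq\eps|w-y|+C_\eps.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:shape} and \eqref{eq:tail}, the $L^2$-norm of $T(y,w)-\mu_\pi(w-y)$ on the event $\{\eta(y)\geq1\}$ is at most $\eps|w-y|+C_\eps$. The event that $y^*=y+ie_1$ and $w^*=w+i'e_1$ has probability at most $(1-p)^{(i+i')/2}$. Apply Cauchy--Schwarz on each such event, sum over $i$ and $i'$, and adjust $\eps$.
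\end{proof}

\begin{lemma}\label{lem:trunc}
Let $\pi^K$ be $\pi$ conditioned on $[0,K)$. Then $\mu_{\pi^K}(e_1)\searrow\mu_\pi(e_1)$ as $K\to\infty$.
\end{lemma}
\begin{proof}
Use quantiles to couple i.i.d.-$\pi^K$ counts $\eta_K\nearrow\eta$. Take $\mathcal O=\{\eta_{K_0}\geq1\}$ for a fixed large $K_0$. For $K_0\leq K\leq\infty$, let $a_K(n)$ be the mean of $T(0^*,(ne_1)^*)$ with counts $\eta_K$. This is subadditive in $n$, so $\mu_{\pi^K}(e_1)=\inf_na_K(n)/n$ by Lemma~\ref{lem:star}. As a geodesic uses finitely many frogs, $a_K(n)\searrow a_\infty(n)$. Now exchange the infima over $K$ and $n$.
\end{proof}

Put $q=2d/(d+1)$, and for a random variable $X\geq0$ define
\[
\norm X=\Bigl(\int_0^\infty t^{q-1}\P[X>t]^{q/d}\,dt\Bigr)^{1/q}.
\]
Thus $J(\pi)=\norm{\log^+\eta}^q$. Multiplying the tail of $X$ by $p$ multiplies $\norm X$ by $p^{1/d}$. If $\norm X<\infty$, then $\norm{X\1\{X>W\}}\to0$ as $W\to\infty$ by dominated convergence. The following bound is due to Baslingker, Spivak, and Vir\'ag \cite{BSV1}. A proof of the form we need is in the appendix.

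\begin{prop}\label{prop:greedy}
Let $(X_v)_{v\in\ZZ^d}$ be independent and nonnegative, each stochastically dominated by $X$. Let $G_n$ be the maximum of $\sum_iX_{x_i}$ over sequences of distinct sites with $|x_1|+\sum_i|x_{i+1}-x_i|\leq n$. Then $\E G_n\leq Cn\norm X$ for all $n\geq1$, where $C$ depends only on $d$.
\end{prop}

\section{The structure of geodesics}\label{sec:geodesics}

We show here that a geodesic to a distant half-space spends most of its time making short jumps and advancing steadily. Greedy path bounds were used to control jumps in the frog model in \cite{CN,CKN}.

Throughout this section, fix $\pi$ with $J(\pi)<\infty$ and positive integers $m,k,r$ with $\pi(m)>0$ and $\pi[k,\infty)>0$. Write $\P^m$ for $\P$ conditioned on $\eta(0)=m$, so that $\P^m\leq C\P$. Fix a linear functional $\ell$ whose maximum on $\A_\pi$ is $1$, and let $\lambda=\max_i|\ell(e_i)|$. Then $\lambda\geq1$ and $|\ell(y)|\leq\lambda|y|$. By symmetry we assume $\ell(e_1)=\lambda$. For real $h\geq1$, set
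\[
H_h=\{y\colon\ell(y)\geq h\},\qquad T_h=T(0,H_h),\qquad\G=\{T_h\leq2C_0h\}.
\]
By \eqref{eq:shape} and \eqref{eq:tail},
\begin{equation}\label{eq:Th}
\E^m|T_h-h|=o(h)\qquad\text{and}\qquad\P^m[\G^c]\leq Ce^{-ch^\alpha}.
\end{equation}

Call a frog \emph{ballistic at time $t$} if after $t$ steps it is at distance at least $t/C_0$ from its birthplace. Choose $C_1$ so that this has probability at most $Ce^{-2t/C_1}$, and let $X_v=C_1\log^+\eta(v)$. Let $Q_t(v)$ be the set of sites within $\ell^\infty$-distance $27\lambda t$ of $v$. Choose numbers $N_t$ with $\pi(N_t,\infty)\leq e^{-t}$.

\begin{define}
For an integer $t$, an occupied site $v$ is \emph{$t$-regular} if
\begin{enumerate}[label=(R\arabic*)]
\item $\Tone(y,y')\leq C_0\max(|y-y'|,\sqrt t)$ for all $y,y'\in Q_t(v)$ with $y$ occupied;
\item every cube of side $\lceil\sqrt t\rceil$ in $Q_t(v)$ contains a cube of side $2r+1$ on which $\eta\geq k$;
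\item $\eta\leq N_t$ on $Q_t(v)\setminus\{v\}$;
\item the first frog of $v$ is not ballistic at time $t$, and if $t>X_v$, then no frog of $v$ is.
\end{enumerate}
\end{define}

This depends only on the frogs born within distance $Ct$ of $v$. By \eqref{eq:tail} and union bounds, it fails with conditional probability at most $Ce^{-ct^\alpha}$ given any positive value of $\eta(v)$.

We will need regularity to persist when a slab is inserted. Let $\omega$ be the configuration of counts and paths, let $\omega'$ be an independent unconditioned copy, and let $W>C_0^2$ be a large even integer. For $j\in\ZZ$, define
\[
\phi_j(y)=\begin{cases}y&\text{if }\ell(y)<j,\\ y+We_1&\text{if }\ell(y)\geq j.\end{cases}
\]
Form $\omega_j$ by moving the frogs of each site $y$ to $\phi_j(y)$, keeping their increments, and filling the vacated slab $\{j\leq\ell<j+\lambda W\}$ from $\omega'$. Then $\omega_j$ has the law of $\omega$ under $\P$, and also under $\P^m$ when $j\geq1$.

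For $t\geq W$, let $E_t(v)$ be the event that $v$ is occupied and that either $v$ is not $t$-regular in $\omega$, or $\phi_j(v)$ is not $t$-regular in $\omega_j$ for some $j$. Only $O(t)$ values of $j$ alter the relevant neighborhood. Hence $E_t(v)$ depends only on $\omega$ and $\omega'$ within distance $Ct$ of $v$, and
\begin{equation}\label{eq:Et}
\P[E_t(v)\mid\eta(v)]\leq Ce^{-ct^\alpha}.
\end{equation}
Let $Y_v\geq W$ be the least integer such that no $E_t(v)$ with $t\geq Y_v$ occurs. Put $\rho_v=\max(X_v,Y_v)$, and call $v$ \emph{special} if $\rho_v>W$.

\begin{lemma}\label{lem:jump}
If a geodesic jumps from $v$ to $y$ in time $t\geq Y_v$, then the frog making the jump is ballistic at time $t$, it is not the first frog of $v$, and $t\leq X_v$. In particular, a geodesic jump from $v$ always takes time at most $\rho_v$.
\end{lemma}
\begin{proof}
By (R1), $t=T(v,y)\leq C_0\max(|y-v|,\sqrt t)$. Since $t>C_0^2$, we get $|y-v|\geq t/C_0$. Now apply (R4).
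\end{proof}

Cut the geodesic from $0$ to $H_h$ into \emph{legs} as follows. Each jump from a special site is a leg by itself. Each maximal stretch of other jumps is cut into \emph{full} legs with durations in $[W,2W)$, followed by at most one \emph{leftover} leg of duration less than $W$. A leg starting at $v$ thus lasts at most $2\rho_v$. A leg is \emph{steady} if it is full and increases $\ell$ by at least $W/2$. All other legs are \emph{rough}. Let $R_h$ be the sum of $\rho_vY_v$ over the starting sites $v$ of the rough legs.

\begin{lemma}\label{lem:rough}
$\displaystyle\lim_{W\to\infty}\limsup_{h\to\infty}\frac{\E^m[R_h\1_\G]}{Wh}=0$.
\end{lemma}
\begin{proof}
For a special site,
\[
\rho_vY_v\leq WX_v\1\{X_v>W\}+\sum_{t\geq W}(t+1)^2(1+X_v)\1_{E_t(v)}.
\]
The term indexed by $t$ is independent over $v$ within each of $O(t^d)$ cosets of a sublattice. By Proposition~\ref{prop:greedy} and \eqref{eq:Et}, special sites contribute at most
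\[
Ch\Bigl(W\norm{X_0\1\{X_0>W\}}+\sum_{t\geq W}t^{d+2}e^{-ct^\alpha}\Bigr)
\]
to $\E^m[R_h\1_\G]$, which is negligible compared to $Wh$. Every other rough leg contributes $W^2$. There is at most one more leftover leg than there are special legs, so leftover legs are negligible too. It also follows that on $\G$ the expected total duration of these two kinds of legs is at most $\eps h$, for any fixed $\eps>0$, once $W$ and then $h$ are large. It remains to bound the number $N$ of rough full legs.

Tile $\ZZ^d$ by cubes of side $W$. Call a cube \emph{fast} if for some $v$ in it and some $y$,
\[
T(v,y)\leq2W\qquad\text{and}\qquad\ell(y-v)>T(v,y)+\eps W.
\]
We claim that the probability $p_W$ of this tends to $0$. Choose an $\eps'W$-net of the cube, of size bounded in $W$, and let $\mathcal O$ be the set of all occupied sites. By \eqref{eq:shape}, with probability tending to one, every net point $w$ has $|w^*-w|\leq\eps'W$ and $|T(w^*,z)-\mu_\pi(z-w^*)|\leq\eps'W$ whenever $|z-w^*|\leq3W$. Taking the net point nearest to $v$ gives
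\[
T(v,y)\geq T(w^*,y)-T(w^*,v)\geq\mu_\pi(y-v)-C\eps'W.
\]
As $\mu_\pi\geq\ell$, the claim follows by taking $\eps'$ small.

On the lattice of cubes, being fast has a bounded range of dependence. On $\G$, the cubes in which full legs start form a sequence of total length $O(h/W)$ in that lattice. By (R1), at most $C$ full legs start in any one cube. Proposition~\ref{prop:greedy} now bounds the expected total duration on $\G$ of full legs starting in fast cubes by $Cp_W^{1/d}h$.

Define the \emph{loss} of a leg to be its duration minus its increase in $\ell$. The losses sum to at most $T_h-h$. A rough full leg has loss at least $W/2$. A steady leg starting outside the fast cubes has loss at least $-\eps W$, and there are at most $T_h/W$ of these. Any other leg has loss at least $-\lambda$ times its duration. Hence
\[
\tfrac W2\,\E^m[N\1_\G]\leq\E^m|T_h-h|+C(\eps+p_W^{1/d})h.
\]
Apply \eqref{eq:Th}, and let $h\to\infty$, then $W\to\infty$, then $\eps\to0$.
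\end{proof}

\section{Proof of the diamond criterion}

\begin{proof}[Proof of Theorem~\ref{thm:diamond} when $J(\pi)<\infty$]
Suppose that $\mu_\pi(e_1)=1$. Then Section~\ref{sec:geodesics} applies with $\ell(y)=y_1$ and $k=r=1$. Let $\zeta_v$ be the length of the longest initial run of $+e_1$ steps made by a frog of $v$, with $\zeta_v=0$ for empty $v$. We have $\P[\zeta_v=0]>0$ and $\E\zeta_v\leq C+C\E\log^+\eta(v)<\infty$, so
\[
\beta=\prod_{i\geq0}\P[\zeta_v\leq i]>0.
\]
Call $y$ \emph{uncovered} if $\zeta_{y-ie_1}\leq i$ for all $0\leq i<W$. This has probability at least $\beta$.

Concatenating the frog paths along the geodesic to $H_n$ gives a nearest-neighbor path with $T_n$ steps. At most $T_n-n$ of them differ from $+e_1$. For $0\leq i<n$, let $y_i$ be the first site of this path with first coordinate $i$. If $y_i$ is uncovered, the step leaving it belongs to a jump that lasts longer than $W$ or contains a step other than $+e_1$. Jumps of the first kind have total duration at most $R_n/W$. So at most $R_n/W+W(T_n-n)$ of the $y_i$ are uncovered. By Lemma~\ref{lem:rough} and \eqref{eq:Th}, we can fix $W$ so that this number is below $\beta n/2$ with probability at least $1/2$ for all large $n$.

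For a deterministic path, the events that $y_i$ is uncovered are independent within each residue class of $i$ modulo $W$. By Hoeffding's inequality, fewer than $\beta n/2$ of them occur with probability at most $C_We^{-c_Wn}$. For $\eps$ small and $n$ large, at most $e^{c_Wn/2}$ paths reach $H_n$ within $(1+\eps)n$ steps. Since $\P^m[T_n\leq(1+\eps)n]\to1$, a union bound gives a contradiction.
\end{proof}

For the other half, we steer a nearly straight path through crowded sites at many scales. Multiscale constructions of this kind give the lower bounds for last passage percolation in \cite{GGN,BSV2}. Here we must also leave room for a straight run after each chosen site.

\begin{proof}[Proof of Theorem~\ref{thm:diamond} when $J(\pi)=\infty$]
It suffices to show that $a=\mu_\pi(e_1)$ equals $1$. Fix $\eps\in(0,1)$. By Lemma~\ref{lem:trunc}, choose $K$ so that $\bar a=\mu_{\pi^K}(e_1)\in[a,a+\eps]$.

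\emph{Choice of scales.} Let
\[
M_j=(2d)^{2^{j+1}},\qquad p_j=\pi[M_j,M_{j+1}),\qquad\gamma_j=2^{jq}p_j^{q/d}.
\]
Since $\pi[M_j,\infty)^{q/d}\leq\sum_{i\geq j}p_i^{q/d}$, the assumption $J(\pi)=\infty$ gives $\sum\gamma_j=\infty$. When $\gamma_j>0$, let $\theta_j$ be the largest power of $2$ not exceeding $\min(\eps^2\gamma_j,1/16)$, and put $s_j=2^j/\theta_j$ and $b_j=\eps s_j\sqrt{\theta_j}$. Then $\sum\theta_j=\infty$, $b_j\geq\eps2^j$, and
\begin{equation}\label{eq:volume}
s_jb_j^{d-1}p_j=\eps^{d-1}(\gamma_j/\theta_j)^{(d+1)/2}\geq1.
\end{equation}
Among indices sharing a value of $s_j$, the largest carries at least half of their total $\theta_j$. Keep only these indices, and then restrict to a residue class of $\log_2s_j$ modulo $4$ on which $\sum\theta_j$ still diverges. In this way we find a finite set $\mathcal I$, with $\min\mathcal I$ as large as we like, such that the $s_j$ for $j\in\mathcal I$ differ by factors of at least $16$ and
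\[
1/16\leq\sum_{j\in\mathcal I}\theta_j\leq1/8.
\]
We require $M_j\geq K$ and $b_j\geq1$ on $\mathcal I$.

Let $\bar\eta$ be i.i.d.-$\pi^K$, and let $B_j(v)$ be independent Bernoulli variables with means $p_j$. Set $\hat\eta(v)=\max(\bar\eta(v),\max_{j\in\mathcal I}M_jB_j(v))$. For $i\geq K$ we have $\P[\hat\eta(v)\geq i]\leq\pi[i,\infty)$. For $i<K$ we have $\P[\hat\eta(v)\leq i]\geq\pi^K[0,i]\,\pi[0,K)=\pi[0,i]$. So $\hat\eta$ is stochastically dominated by $\eta$, and its time constant at $e_1$ is at least $a$. We work with the counts $\hat\eta$.

\emph{Choice of a route.} Let $n$ be a multiple of all the $s_j$. We build $F\colon[0,n]\to\RR^{d-1}$, starting from $F=0$ and treating $j\in\mathcal I$ in decreasing order of $s_j$. Divide $[0,n]$ into intervals of length $s_j$. Call one \emph{free} if it misses all segments reserved at earlier stages. For each free interval $I$, look for a site $w=(w_1,w')$ with $B_j(w)=1$, with $w_1$ in the middle half of $I$, and with $\norm{w'-F(w_1)}_\infty\leq b_j$. If there are any, select one and reserve the segment $[w_1,w_1+2^j]\subseteq I$. Then add to $F$ the vector multiple of the symmetric tent function on $I$ that makes $F(w_1)=w'$. Later stages do not change $F(w_1)$.

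The intervals that are not free have total length at most $\sum_i(n/s_i)(2^i+2s_j)\leq n(\frac18+\frac2{15})<n/2$, where the sum is over earlier stages. By \eqref{eq:volume}, each search succeeds with conditional probability at least $1-e^{-1/2}>1/3$. The expected total length reserved is therefore at least $n/96$. The derivatives of the tents are multiples of distinct Haar functions and so are orthogonal. Hence $\int|F'|^2\leq Cn\sum_j(b_j/s_j)^2\leq C\eps^2n$, and $\int|F'|\leq C\eps n$.

List the selected sites as $w^1,\ldots,w^N$ by first coordinate, with reserved lengths $l_1,\ldots,l_N$. Put $y^i=w^i+l_ie_1$, together with $y^0=0$, $w^{N+1}=y^{N+1}=ne_1$, and $l_{N+1}=0$. The reserved segments are disjoint, so
\[
\sum_i\bigl(|w^i-y^{i-1}|+l_i\bigr)\leq(1+C\eps)n\qquad\text{and}\qquad N\leq2^{-\min\mathcal I}n.
\]

\emph{Travel along the route.} Condition on the variables $B_j(v)$, and define stars using $\mathcal O=\{\bar\eta\geq1\}$. If $\min\mathcal I$ is large, then for each $i\leq N$, with probability at least $1/2$, some frog of $w^i$ starts with $2l_i$ steps in direction $e_1$ and $|(y^i)^*-y^i|\leq l_i$. In that case, go from $(y^{i-1})^*$ to $w^i$ using the frogs of $\bar\eta$, and follow the straight run to $(y^i)^*$. Otherwise, go directly to $(y^i)^*$ using the frogs of $\bar\eta$. By Lemma~\ref{lem:star} for $\pi^K$, the expected time is at most
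\[
(\bar a+2\eps)\bigl(|w^i-y^{i-1}|+l_i\bigr)-(\bar a-1)l_i/2+C_\eps,
\]
where $C_\eps$ does not depend on $\mathcal I$. The same bound holds for $i=N+1$. Sum over $i$, take expectations, divide by $n$, and let $n\to\infty$ using Lemma~\ref{lem:star} for $\hat\eta$. This gives
\[
a\leq(a+3\eps)(1+C\eps)-(a-1)/192+C_\eps2^{-\min\mathcal I}.
\]
Letting $\min\mathcal I\to\infty$ and then $\eps\to0$ yields $a=1$.
\end{proof}

\section{Proof of the strict comparison theorem}

\subsection*{The remainder}

\begin{proof}[Proof of Proposition~\ref{prop:remainder}]
As in \cite[Lemma~17]{JJ}, average the defining inequalities of a pgf statistic over independent paths from $v$. This shows that the sequence $F_{v,s}(\infty)-F_{v,s}(k)$ is completely monotone. It tends to zero, so Hausdorff's moment theorem provides $\sigma_{v,s}$.

For a finite set $V$, let $\Phi(s,s')$ be the mean of $f$ when the vertices of $V$ use the parameter $s'$ and all others use $s$. This is a polynomial in $s'$, whose derivative at $s'=s$ is $\sum_{v\in V}\int(g_v-g_v')\,d\sigma_{v,s}$. By \cite[Theorem~3(b)]{JJ}, $\E_sf=\Phi(s,s)$ is increasing in $s$, and $\Phi(s',s')\geq\Phi(s,s')$ for $s'>s$. So the derivative of $\E_sf$ is at least that sum wherever it exists. Integrate, and let $V$ exhaust the vertices.
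\end{proof}

We return to $\ZZ^d$. Given $k\geq1$ and $\delta\in(0,1)$, call a site $v\neq0$ \emph{unlucky} for $H_h$ if $\eta(v)\geq k$ and, given $\omega$, adding an independent frog at $v$ strictly decreases $T_h$ with probability at least $1-\delta$. Let $U_h$ be the number of unlucky sites.

\begin{lemma}\label{lem:russo}
Let $\pi$ and $\pi'$ be as in Theorem~\ref{thm:strict}. Let $\P^m_s$ be the model with $m\geq1$ frogs at the origin and counts of law $\pi_s=(1-s)\pi+s\pi'$ elsewhere. There are $k\geq1$ with $\pi[k,\infty)>0$, $\delta\in(0,1)$, and $c>0$ such that for all $h$,
\[
\E^m_0T_h-\E^m_{1/2}T_h\geq c\int_0^{1/2}\E^m_sU_h\,ds.
\]
\end{lemma}
\begin{proof}
Let $\psi(u)=\sum_i(\pi(i)-\pi'(i))u^i$, which is nonnegative on $[0,1]$. Its first nonzero coefficient is therefore positive. Let $k$ be the maximum of its index and $1$. Then $\pi[k,\infty)>0$, and $\psi(u)\geq cu^k$ on some interval $[0,\delta]$.

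Fix an integer $t$ and a site $v\neq0$, and condition on the frogs born elsewhere. If they achieve $T_h\leq t$ by themselves, set $u_{v,t}=1$. Otherwise, let $u_{v,t}$ be the probability that $T_h>t$ when $v$ holds a single frog. In the second case, the probability with $i$ frogs at $v$ is $u_{v,t}^i$, because a chain uses at most one of them. The event $\{T_h>t\}$ depends on finitely many sites, so differentiating as in the previous proof gives
\[
-\frac d{ds}\P^m_s[T_h>t]=\sum_v\E_s^m\psi(u_{v,t})\geq c\sum_v\E^m_s\bigl[u_{v,t}^k\1\{u_{v,t}\leq\delta\}\bigr].
\]
If $v$ is unlucky and $T_h=t+1$, then $u_{v,t}\leq\delta$ and each of the first $k$ frogs of $v$ fails to achieve $T_h\leq t$. So the last sum is at least $\E^m_s[U_h\1\{T_h=t+1\}]$. Sum over $t$ and integrate.
\end{proof}

Until the proof of Theorem~\ref{thm:strict}, we work in the setting of Section~\ref{sec:geodesics}. We assume that $\lambda=1+3\kappa$ with $\kappa>0$, and we choose $r$ so that $d^{-r}\leq\delta$. Our aim is to show that $\E^mU_h$ is at least of order $h$ on average.

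\subsection*{Changing the paths}
Let $p_t(z)$ be the probability that simple random walk from $0$ is at $z$ at time $t$.

\begin{lemma}\label{lem:kernel}
There are integers $C_2,C_3\geq2$, not depending on $W$, such that
\[
p_{t+C_2W}(z+w)\geq3p_t(z)
\]
whenever $t\geq C_3W$, $|z|\geq t/C_0$, and $w\in\{0,\pm We_1\}$.
\end{lemma}
\begin{proof}
Write $p_t(z)$ as a sum of multinomial probabilities, indexed by the numbers $n_i^\pm$ of steps in the directions $\pm e_i$. With $n_i=n_i^++n_i^-$, Cauchy--Schwarz gives
\[
\sum_i2\sqrt{n_i^+n_i^-}=\sum_i\sqrt{(n_i-|z_i|)(n_i+|z_i|)}\leq\sqrt{t^2-|z|^2}.
\]
Hence some $i$ has $4d^2n_i^+n_i^-\leq(1-C_0^{-2})t^2$. Add $b$ pairs of steps $e_i,-e_i$. If $b/t$ is below a suitable constant, each pair multiplies the multinomial probability by at least
\[
\frac{t^2}{4d^2(n_i^++b)(n_i^-+b)}\geq\frac1\theta,\qquad\text{where }\theta=1-\tfrac12C_0^{-2}.
\]
Then add a fixed list of $W$ steps with sum $w$, which exists because $W$ is even. Each of these multiplies the probability by at least $1/(2d)$. The resulting map on step counts is at most $d$-to-one, so
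\[
p_{t+2b+W}(z+w)\geq d^{-1}\theta^{-b}(2d)^{-W}p_t(z).
\]
Take $b$ to be a large multiple of $W$, and then take $C_3$ large.
\end{proof}

To \emph{widen} a frog with path $S$ is to replace all of its visits by the following ones. For each $t\geq C_3W$ at which it is ballistic, it visits the three sites $S_t$ and $S_t\pm We_1$ at time $t+C_2W$ after waking. Passage times are then defined by chains as before. The next proof replaces one frog at a time, a device that goes back at least to \cite{Kuu} and is also used in \cite{JJ,MK}.

\begin{lemma}\label{lem:wide}
Widening a set of frogs chosen as a function of the counts makes $T_h$ stochastically larger.
\end{lemma}
\begin{proof}
Condition on the counts. The event $\{T_h\leq n\}$ involves finitely many frogs. So it suffices to widen one frog, born at $v$, with the visits of all other frogs held fixed. Either the event occurs without this frog, or there are deadlines $D(y)\leq n$ such that it occurs exactly when the frog visits some $v+y$ within time $D(y)$ of waking.

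For $w\in\{0,\pm We_1\}$, let $\Gamma_w$ be the set of pairs $(t,z)$ with $t\geq C_3W$, $t/C_0\leq|z|\leq t$, and $t+C_2W\leq D(z+w)$. Let $e(t,z)$ be the probability that a space-time walk started at $(t,z)$ never returns to $\Gamma_w$. Decomposing by the last visit, the space-time walk from $(0,0)$ hits $\Gamma_w$ and its translate $\Gamma_w+(C_2W,w)$ with respective probabilities
\[
\sum_{(t,z)\in\Gamma_w}p_t(z)e(t,z)\qquad\text{and}\qquad\sum_{(t,z)\in\Gamma_w}p_{t+C_2W}(z+w)e(t,z).
\]
By Lemma~\ref{lem:kernel}, the first is at most a third of the second. The ordinary frog meets a deadline if it hits the translate. The widened frog meets one only if it hits one of the three sets $\Gamma_w$. A union bound finishes the proof.
\end{proof}

\subsection*{Inserting a slab}
Call a site $a$ a \emph{shortcut} for $H_h$ if it is $W$-regular, $X_a\leq W$, the cube $Q_W(a)$ misses $\{0\}\cup H_h$, and some $b\in Q_W(a)$ satisfies
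\begin{equation}\label{eq:shortcut}
T(0,a)+|a-b|+T(b,H_h)\leq T_h-\kappa W.
\end{equation}
Let $\Sigma_h$ be the number of shortcuts.

\begin{lemma}\label{lem:slab}
For all large even $W$, $\ \liminf_{n\to\infty}n^{-2}\int_n^{3n}\E^m\Sigma_h\,dh>0$.
\end{lemma}
\begin{proof}
Choose $h$ uniformly from $[n,2n]$ and $j$ uniformly from $\ZZ\cap[n/3,2n/3]$, independently of everything else. In this proof, $\P^m$ and $\E^m$ include these choices. Write $\phi=\phi_j$, and let $T'$ be the passage time from $0$ to $H_{h+\lambda W}$ in $\omega_j$. Let $\widetilde T$ be the same passage time after widening all frogs but the first at each site $u$ of $\omega_j$ with
\begin{equation}\label{eq:widened}
X_u>W\qquad\text{and}\qquad|\ell(u)-j|\leq2\lambda X_u,
\end{equation}
where $X_u$ is computed in $\omega_j$. By Lemma~\ref{lem:wide} and \eqref{eq:Th},
\begin{equation}\label{eq:delay}
\E^m[\widetilde T-T_h]\geq\E^m[T'-T_h]=\frac1n\Bigl(\int_{2n}^{2n+\lambda W}-\int_n^{n+\lambda W}\Bigr)\E^mT_s\,ds\longrightarrow\lambda W.
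\end{equation}
First frogs are never widened, so \eqref{eq:tail}, \eqref{eq:Th}, and Cauchy--Schwarz give $\E^m[\widetilde T\1_{\G^c}]\to0$.

\emph{Repairing the geodesic.} Consider a leg of the geodesic to $H_h$ in $\omega$, going from $v$ to $y$ in time $t$. Call it \emph{affected} if $|\ell(v)-j|\leq3\lambda\rho_v$. An unaffected leg stays on one side of the cut, and none of its frogs is widened. It therefore leads from $\phi(v)$ to $\phi(y)$ in time $t$, both in $\omega_j$ and in the widened model.

For an affected leg, we claim that the widened model gets from $\phi(v)$ to $\phi(y)$ in time $t+CY_v$. If $t\leq C_3Y_v$, this follows from (R1) at $\phi(v)$ in $\omega_j$, since $|\phi(y)-\phi(v)|\leq(C_3+1)Y_v$. If $t>C_3Y_v$, the leg is a single jump to which Lemma~\ref{lem:jump} applies. If its frog is widened, it visits $\phi(y)$ at time $t+C_2W$. If not, then \eqref{eq:widened} fails at $\phi(v)$ although $X_v\geq t>W$. This forces $|\ell(v)-j|>\lambda X_v\geq\lambda t$, so the jump does not cross the cut and is still available. This proves the claim. As $\phi(H_h)=H_{h+\lambda W}$,
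\[
\widetilde T-T_h\leq C\sum_{\text{affected legs}}Y_v.
\]

Call a rough leg \emph{near} if its starting site has $|\ell(v)-j|\leq5\lambda\rho_v$, and let $Z$ be the sum of $Y_v$ over near legs. Averaging over $j$ gives
\begin{equation}\label{eq:Z}
\E^m[Z\1_\G]\leq Cn^{-1}\E^m[R_h\1_\G].
\end{equation}
The affected steady legs are the steady legs that start with $\ell$ in $I=[j-3\lambda W,j+3\lambda W]$. Group them into maximal runs of consecutive legs. Each run has at most $12\lambda+1$ legs. Between two runs there is a near leg. Indeed, the leg after a run either starts in $I$ and is rough, or starts above $I$, in which case a rough leg must cross the top of $I$ downward before the next run begins. So there are at most $1+Z/W$ runs, and
\begin{equation}\label{eq:repair}
\widetilde T-T_h\leq C_4(W+Z)
\end{equation}
for a constant $C_4$ not depending on $W$.

\emph{Finding a shortcut.} Let $\mathcal F$ be the event that $Z=0$ and $\widetilde T>T_h+(1+\kappa)W$. Since $Z$ is either $0$ or at least $W$, \eqref{eq:repair} gives
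\[
\widetilde T-T_h\leq(1+\kappa)W+C_4W\1_{\mathcal F}+2C_4Z.
\]
Take expectations on $\G$ and use \eqref{eq:delay}, \eqref{eq:Z}, and Lemma~\ref{lem:rough}. As $\lambda=1+3\kappa$, we get $\P^m[\mathcal F]\geq\kappa/C_4$ when $W$ and then $n$ are large.

If $T'<\widetilde T$, the geodesic for $T'$ contains a site satisfying \eqref{eq:widened}. The law of $\omega_j$ does not depend on $j$. So averaging over $j$ and applying Proposition~\ref{prop:greedy} bounds the probability of this by $C\norm{X_0\1\{X_0>W\}}+o(1)$. Hence, for $W$ and then $n$ large, with probability at least $\kappa/(2C_4)$,
\[
Z=0\qquad\text{and}\qquad T'>T_h+(1+\kappa)W.
\]

On this event, all affected legs are steady and they form a single run, which includes the leg crossing the cut. Say the run goes from $a$ to $b$. Then $\phi(a)=a$, $\phi(b)=b+We_1$, and
\[
|a-\phi(b)|\leq T(a,b)+W\leq2W(12\lambda+1)+W\leq27\lambda W.
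\]
All legs outside the run survive in $\omega_j$. So in $\omega_j$, the time from $0$ to $a$, plus $|a-\phi(b)|$, plus the time from $\phi(b)$ to $H_{h+\lambda W}$, is at most $T_h+W<T'-\kappa W$. Since $a$ is not special, it is $W$-regular in $\omega_j$ and $X_a\leq W$. Since $|\ell(a)-j|\leq3\lambda W$, the cube $Q_W(a)$ misses $0$ and $H_{h+\lambda W}$ for large $n$. Thus $a$ is a shortcut for $H_{h+\lambda W}$ in $\omega_j$.

Finally, $\omega_j$ has the law of $\omega$, and a given site has $|\ell(a)-j|\leq3\lambda W$ for at most $CW$ values of $j$. Therefore $\kappa/(2C_4)\leq CWn^{-1}\E^m\Sigma_{h+\lambda W}$, which proves the lemma.
\end{proof}

\subsection*{From shortcuts to unlucky sites}

\begin{lemma}\label{lem:surgery}
For all large $W$, there is $C_W$ such that $\E^m\Sigma_h\leq C_W\E^mU_h$ for every $h$.
\end{lemma}
\begin{proof}
Let $a$ be a shortcut, let $b$ be as in \eqref{eq:shortcut}, and put $Q=Q_W(a)$. Let $a'$ be the first site in $Q$ on the geodesic from $0$ to $a$. Let $b'$ be the last site in $Q$ on the geodesic from $b$ to $H_h$. Both are occupied. Since passage times dominate distances, \eqref{eq:shortcut} also holds for $a'$ and $b'$. In particular, $T(a',b')\geq\kappa W$.

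By (R2), there is a cube $K\subseteq Q$ of side $2r+1$ on which $\eta\geq k$, lying within distance $C\sqrt W$ of $b'$ and at $\ell^\infty$-distance at least $3$ from $b'$ and from $Q^c$. Let $v$ be its center, and set
\[
B=\{b'\}\cup\bigl(K\setminus(v+\ZZ e_1)\bigr).
\]
All sites of $B$ are occupied, and passage times between them are at most $C\sqrt W$ by (R1). So $a'\notin B$ for large $W$. Because $d\geq2$, a path can detour around $K$ and around $b'$, and it can enter $K$ along the line $v+\ZZ e_1$. Hence $Q\setminus B$ is connected, and its graph distance exceeds the $\ell^1$-distance by at most a constant.

Fix an even $L\geq2|Q|$, depending only on $W$, that exceeds all the bounds in (R1) for $t=W$. Form $\omega^\circ$ by making each frog born in $Q\setminus\{b'\}$ run a loop of length $L$ before following its original path. The loops are chosen by a fixed rule, the same for all frogs of a site, as follows:
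\begin{itemize}
\item from a site of $Q\setminus B$, the loop stays in $Q\setminus B$ and begins with a shortest path to $v$ within that set;
\item from a site of $B\setminus\{b'\}$, the loop stays in $Q$ and begins with a shortest path to $b'$.
\end{itemize}
We show that $v$ is unlucky in $\omega^\circ$. Below, $T$ and $T_h$ continue to refer to $\omega$.

First, every chain from $0$ to $H_h$ in $\omega^\circ$ lasts at least $T_h-C\sqrt W$. Call a jump by a modified frog \emph{early} if it ends during the loop, and \emph{late} otherwise. A late jump takes $L$ steps more than it does in $\omega$. A chain with no early jump thus lasts at least $T_h$. Otherwise, let $u$ be the start of its first early jump and $u'$ the end of its last. Both lie in $Q$, and $u$ is occupied. The duration of the chain is at least
\[
T(0,u)+T(u',H_h)\geq T_h-T(u,u'),
\]
plus $L$ if it has a late jump. In that case it is at least $T_h$, by the choice of $L$. If there is no late jump, the chain has no site in $Q\setminus B$, since it could never leave that set. Then $u,u'\in B$, and $T(u,u')\leq C\sqrt W$.

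Next, add a frog at $v$. The site $a'$ is still reached by time $T(0,a')$, and its frogs reach $v$ within $|a'-b'|+C\sqrt W$ further steps. With probability $1-d^{-r}\geq1-\delta$, the new frog leaves the line $v+\ZZ e_1$ during its first $r$ steps. It then wakes a frog of $B$, which reaches $b'$ within $C\sqrt W$ steps. The old route from $b'$ to $H_h$ is intact. The total time is at most $T_h-\kappa W+C\sqrt W$, which for large $W$ is strictly below the bound of the previous paragraph. So $v$ is unlucky.

Split the event that $a$ is a shortcut according to the values of $v$ and $b'$. On each part, the map $\omega\mapsto\omega^\circ$ keeps the counts and prefixes deterministic loops to the paths. By (R3) and $X_a\leq W$, the number of modified frogs is at most $N=|Q|\max(N_W,e^{W/C_1})$. By the Markov property, the image of each part has at least $(2d)^{-LN}$ times its probability. Hence
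\[
\P^m[a\text{ is a shortcut}]\leq C_W\sum_{v\in Q_W(a)}\P^m[v\text{ is unlucky}].
\]
Sum over $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
By \eqref{eq:JJ}, we only need to rule out $\mu_{\pi'}(x)=\mu_\pi(x)>|x|$. Suppose this holds, and choose a linear $\ell\leq\mu_{\pi'}$ with $\ell(x)=\mu_{\pi'}(x)$. Applying \eqref{eq:JJ} to $\pi_s=(1-s)\pi+s\pi'$ gives $\mu_{\pi'}\leq\mu_{\pi_s}\leq\mu_\pi$. So for every $s$, the maximum of $\ell$ on $\A_{\pi_s}$ is $1$. Also $\lambda\geq\ell(x)/|x|>1$. As $\mu_{\pi_s}(x)>|x|$, Theorem~\ref{thm:diamond} shows that $J(\pi_s)<\infty$.

Fix $m\geq1$ with $\pi(m)>0$, and take $k$ and $\delta$ from Lemma~\ref{lem:russo}. For each $s\leq1/2$, Lemmas~\ref{lem:slab} and~\ref{lem:surgery} apply to $\pi_s$ and give
\[
\liminf_{n\to\infty}n^{-2}\int_n^{3n}\E^m_sU_h\,dh>0.
\]
By Lemma~\ref{lem:russo} and Fatou's lemma,
\[
\liminf_{n\to\infty}n^{-2}\int_n^{3n}\bigl(\E^m_0T_h-\E^m_{1/2}T_h\bigr)\,dh>0.
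\]
But both expectations are $h+o(h)$ by \eqref{eq:Th}, a contradiction.
\end{proof}

\section{Applications of the strict comparison theorem}

\begin{proof}[Proof of Corollary~\ref{cor:shape}]
In either case $\pi\pgfprec\pi'$, so $\A_\pi\subseteq\A_{\pi'}\subseteq\D$. If $J(\pi)=\infty$, these sets coincide by Theorem~\ref{thm:diamond}. Otherwise $\mu_\pi(e_1)>1$, and Theorem~\ref{thm:strict} gives $\mu_{\pi'}(e_1)<\mu_\pi(e_1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
By \eqref{eq:shape}, the limit is the ratio of the volumes of $\A_{\pi'}$ and $\A_\pi$. A convex body strictly contained in another has smaller volume.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:det}]
Jensen's inequality gives $\pi\pgfprec\delta_k$, and the Poisson laws increase stochastically. All of these laws have finite mean, so Theorems~\ref{thm:strict} and~\ref{thm:diamond} apply at $e_1$.
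\end{proof}

\section*{Appendix}

The following argument, like the one in \cite{BSV1}, bounds an exponential sum over polygons by inserting points in decreasing order of weight.

\begin{proof}[Proof of Proposition~\ref{prop:greedy}]
We may assume that the $X_v$ are i.i.d.\ copies of $X$ and that $\norm X=1$. Say that $v$ has \emph{level} $j$ if $2^j\leq X_v<2^{j+1}$. Let $p_j$ be the probability of this, and put $\gamma_j=2^{jq}p_j^{q/d}$. Then $\sum\gamma_j\leq C$, and so $p_j\leq C2^{-jd}$. Let $j_0=\lfloor\log_2n\rfloor$. Negative levels contribute at most $n+1$. Levels above $j_0$ contribute at most $Cn^d\sum_{j>j_0}2^jp_j\leq Cn$ in expectation. We discard both, along with any level having $p_j=0$.

Move each site to an independent uniform point of its unit cube. An admissible sequence, closed up at the origin, becomes a polygon of Euclidean length at most $Cn$. Let $\Lambda_j$ be the length of the subpolygon through the origin and the points of level at least $j$. Let $\Delta_j=\Lambda_j-\Lambda_{j+1}\geq0$, so that $\sum\Delta_j\leq Cn$. Fix $0\leq k\leq j_0$, and set $b_j=B2^{(j-k)/d}2^{-j}$ for a large constant $B$. Define
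\[
\Xi_k=\sum\exp\Bigl(N-\sum_{j\geq k}b_j(\gamma_j\Lambda_j+\Delta_j)\Bigr),
\]
where the outer sum is over all $N\geq0$ and all sequences of $N$ distinct points with levels in $[k,j_0]$.

For a point of level $j$, let $w$ be its displacement from its predecessor in the $j$th subpolygon. Let $\theta$ be the unit direction of the side of the $(j+1)$th subpolygon that it subdivides, taking $\theta=e_1$ if that side is degenerate. Then $\gamma_j\Lambda_j+\Delta_j$ is at least the sum of $\gamma_j\norm w_2+\norm w_2-w\cdot\theta$ over the points of level $j$. In polar coordinates,
\begin{align*}
p_j\int_{\RR^d}e^{-b_j(\gamma_j\norm w_2+\norm w_2-w\cdot\theta)}\,dw
&\leq Cp_jb_j^{-d}\int_0^\infty\frac{\varphi^{d-2}\,d\varphi}{(\gamma_j+c\varphi^2)^d}\\
&\leq Cp_jb_j^{-d}\gamma_j^{-(d+1)/2}=CB^{-d}2^{k-j}.
\end{align*}
Fix the list of levels and integrate out the positions, starting with the lowest level and going from last to first within each level. Summing over the lists gives $\E\Xi_k\leq\sum_N(2eCB^{-d})^N\leq2$ for large $B$.

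On any admissible polygon, the number of points of level at least $k$ is at most $\log\Xi_k+\sum_{j\geq k}b_j(C\gamma_jn+\Delta_j)$. Multiply by $2^{k+1}$ and sum over $k$. The total weight is then at most
\[
\sum_{k=0}^{j_0}2^{k+1}\log\Xi_k+2B\sum_j(C\gamma_jn+\Delta_j)\sum_{k\leq j}2^{-(j-k)(1-1/d)}.
\]
The second term is at most $Cn$, and the first has expectation at most $Cn$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M.~Aizenman and G.~Grimmett, \emph{Strict monotonicity for critical points in percolation and ferromagnetic models}, J. Statist. Phys. \textbf{63} (1991).

\bibitem{AMP} O.~S.~M. Alves, F.~P. Machado, and S.~Yu. Popov, \emph{The shape theorem for the frog model}, Ann. Appl. Probab. \textbf{12} (2002).

\bibitem{AMPR} O.~S.~M. Alves, F.~P. Machado, S.~Yu. Popov, and K.~Ravishankar, \emph{The shape theorem for the frog model with random initial configuration}, Markov Process. Related Fields \textbf{7} (2001).

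\bibitem{BSV1} J.~Baslingker, D.~Spivak, and B.~Vir\'ag, \emph{Sharp integral condition for linear growth of greedy lattice animals}, arXiv:2611.24341.

\bibitem{BSV2} J.~Baslingker, D.~Spivak, and B.~Vir\'ag, \emph{The shape function of last passage percolation up to constants}, arXiv:2611.24319.

\bibitem{BK} J.~van den Berg and H.~Kesten, \emph{Inequalities for the time constant in first-passage percolation}, Ann. Appl. Probab. \textbf{3} (1993).

\bibitem{CKN} V.~H. Can, N.~Kubota, and S.~Nakajima, \emph{Lipschitz-type estimate for the frog model with Bernoulli initial configuration}, arXiv:2403.18665.

\bibitem{CN} V.~H. Can and S.~Nakajima, \emph{First passage time of the frog model has a sublinear variance}, Electron. J. Probab. \textbf{24} (2019).

\bibitem{Dur} R.~Durrett, \emph{Oriented percolation in two dimensions}, Ann. Probab. \textbf{12} (1984).

\bibitem{FK} R.~Fukushima and N.~Kubota, \emph{Rate of divergence of time constant for frog model with vanishing initial density}, arXiv:2602.07763.

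\bibitem{GGN} S.~Ganguly, V.~Ginsburg, and K.~Nam, \emph{Last passage percolation in hierarchical environments}, arXiv:2411.08018.

\bibitem{Hut} T.~Hutchcroft, \emph{Transience and recurrence of sets for branching random walk via non-standard stochastic orders}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{58} (2022).

\bibitem{JJ} T.~Johnson and M.~Junge, \emph{Stochastic orders and the frog model}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{54} (2018); arXiv:1602.04411.

\bibitem{JR} T.~Johnson and L.~T. Rolla, \emph{Sensitivity of the frog model to initial conditions}, Electron. Commun. Probab. \textbf{24} (2019).

\bibitem{K19} N.~Kubota, \emph{Deviation bounds for the first passage time in the frog model}, Adv. in Appl. Probab. \textbf{51} (2019).

\bibitem{K20} N.~Kubota, \emph{Continuity for the asymptotic shape in the frog model with random initial configurations}, Stochastic Process. Appl. \textbf{130} (2020).

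\bibitem{Kuu} K.~Kuulasmaa, \emph{The spatial general epidemic and locally dependent random graphs}, J. Appl. Probab. \textbf{19} (1982).

\bibitem{Mar} R.~Marchand, \emph{Strict inequalities for the time constant in first passage percolation}, Ann. Appl. Probab. \textbf{12} (2002).

\bibitem{MK} C.~M\"onch and A.~Klippel, \emph{Critical-curve regularity for finite-lifespan frog models via local-to-global comparisons}, arXiv:2609.29699.

\end{thebibliography}

\end{document}
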